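\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lups}{\underline{\upsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HFKu}{\mathrm{HFK}'}
\newcommand{\CFKu}{\mathrm{CFK}'}
\newcommand{\OrdU}{\mathrm{Ord}_U}

\begin{document}

\title[The generic failure of Batson's conjecture]{Batson's conjecture fails for almost every\\ torus knot of even braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batson conjectured that the non-orientable slice genus of a torus knot equals its pinch number. We prove that this fails for almost every torus knot of even braid index, and hence for at least a third of all torus knots. The proof replaces $c$ parallel pinch moves by $c$ other band moves that have the same effect and, in addition, tie any given alternating knot with at most $c$ crossings. We also compute the involutive lower bound of Binns, Kang, Simone, and Tru\"ol for every torus knot of even braid index. Together these results give the exact genus for two large classes of torus knots. For one of them, the torsion order bound of Gong and Marengon then determines the least number of local minima on a surface of minimal genus.
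\end{abstract}

\maketitle

\section{Introduction}

Torus knots are the basic test case for questions about surfaces in the 4-ball. For orientable surfaces the answer is as simple as it could be: Kronheimer and Mrowka \cite{KM} proved that no smooth surface does better than the standard Seifert surface. The non-orientable problem is still open. It asks for the value on torus knots of the \emph{non-orientable slice genus} $\gamma_4(K)$, the least first Betti number of a smooth non-orientable surface in $B^4$ with boundary $K$.

There is a natural candidate. A \emph{pinch move} is a band move between adjacent strands of a torus knot $T$, along a band lying in the torus. It produces a simpler torus knot, and the number of pinch moves needed to reach the unknot is the \emph{pinch number} $\vartheta(T)$. Thus $\gamma_4(T)\le\vartheta(T)$ for non-trivial $T$, and Batson \cite{Batson} conjectured that equality always holds. He, and later Jabuka and Van Cott \cite{JVC}, confirmed this for infinite families. Lobb \cite{Lobb} then showed that $T_{4,9}$ is a counterexample, and others were found by Longo \cite{Longo}, Tairi (see \cite{BKST}), and Sinha \cite{Sinha}.

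Any knot that pinches to a counterexample is again one, so these examples already account for a positive proportion of torus knots. However, to our knowledge they all reduce to a knot $T_{p,q}$ with $p\geq4$ even and $q\equiv\pm1\pmod p$, for which a numerical coincidence makes a certain two-bridge knot slice. In particular, the ratio of their parameters is within $1/3$ of an integer. We show that no such coincidence is needed, and that in even braid index the failure of the conjecture is the rule.

The torus knots of even braid index are, up to mirroring, the knots $T_w=T_{p,q}$ with $w=(p,q)$ in
\[
\E=\{(p,q)\in\Z^2 \mid 0<p<q,\ \gcd(p,q)=1,\ p\text{ even}\}.
\]
We say that \emph{almost every} such knot has a property if the proportion that have it, among those with $q\le X$, tends to $1$ as $X\to\infty$. In this sense $\E$ makes up one third of all torus knots.

A pinch move changes the homology class of the knot in the torus by twice a primitive class, which we call its \emph{core}. A \emph{run of length $c$} is a block of $c$ consecutive pinch moves with the same core. It is \emph{proper} if it does not contain the last move of the sequence. A surface in $B^4$ is \emph{ribbon} if the radial function has no local maxima on its interior. Our main result is the following.

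\begin{theorem}\label{thm:main}
Let $(p,q)\in\E$. If the pinch sequence of $T_{p,q}$ contains a proper run of length $2\lfloor q/p\rfloor+1$, then $T_{p,q}$ bounds a non-orientable ribbon surface with first Betti number $\vartheta(T_{p,q})-1$.

This hypothesis holds for almost every $(p,q)\in\E$. In particular,
\[
\gamma_4(T)<\vartheta(T)
\]
for almost every torus knot $T$ of even braid index.
\end{theorem}

The last non-trivial knot in the pinch sequence is $T_{2,\ell}$, where $\ell=2\lfloor q/p\rfloor+1$. The idea is to make earlier bands do a second job: while simplifying the torus knot, they also tie in the mirror image of $T_{2,\ell}$. The sequence then arrives at a ribbon knot one step early. In fact, a run can tie any alternating knot.

\begin{theorem}\label{thm:tie}
Let $u,v$ be a basis of $\Z^2$, let $c\geq1$, and let $J$ be a knot having an alternating diagram with at most $c$ crossings. Then $T_{v+2cu}$ can be turned into $T_v\#J$ by $c$ band moves whose trace is non-orientable.
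\end{theorem}

The closest earlier construction is Longo's \cite{Longo}, which generalises Lobb's. For $J=T_{2,c}$, all but one of our bands can be chosen in the nested pattern that he uses on $T_{4n,(2n\pm1)^2}$. What is new in Theorem \ref{thm:tie} is that the output is an arbitrary alternating connected summand, and that it can be produced at any stage of a pinch sequence.

\begin{remark}\label{rem:limits}
Theorem \ref{thm:main} falls short of computing $\gamma_4$ for torus knots. It saves only one band, and we do not know whether two can ever be saved (cf.\ \cite[Question 4.2]{Longo}). Nor does it apply in odd braid index, where we know of no counterexample (cf.\ \cite[Question 2]{BKST}). If $\vartheta-\gamma_4$ never exceeds $1$, then Theorem \ref{thm:main} determines $\gamma_4$ for almost every torus knot of even braid index.
\end{remark}

We now turn to some cases in which the construction is provably optimal.

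\subsection{Exact values of the genus}
To the pinch move taking $T_{r+2t,\,s+2h}$ to $T_{r,s}$ we attach two signs,
\[
\eps=rh-st\qquad\text{and}\qquad\eta=(-1)^h\eps .
\]
For $w\in\E$, let $n_\eps(w)$ and $n_\eta(w)$ be the numbers of moves in the pinch sequence of $T_w$ with $\eps=+1$ and with $\eta=+1$, respectively.

By \cite{JVC}, $n_\eps$ is the lower bound $\upsilon-\sigma/2$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}. A second lower bound, in terms of an involutive invariant $\lups$, is due to Binns, Kang, Simone, and Tru\"ol \cite{BKST}. They estimated it for torus knots using the central coefficients of the Alexander polynomial. We compute it exactly.

\begin{theorem}\label{thm:lower}
For all $w\in\E$ we have $\upsilon(T_w)-\lups(T_w)=n_\eta(w)$. Hence
\[
\gamma_4(T_w)\ \geq\ \max\{n_\eps(w),\ n_\eta(w)-1\}.
\]
\end{theorem}

\begin{corollary}\label{cor:exact}
Suppose that $w\in\E$ satisfies the hypothesis of Theorem \ref{thm:main}, and that either
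\begin{enumerate}
\item[(a)] every pinch move but the last has $\eps=+1$, or
\item[(b)] every pinch move has $\eta=+1$.
\end{enumerate}
Then $\gamma_4(T_w)=\vartheta(T_w)-1$.
\end{corollary}

\subsection{The number of local minima}
Gong and Marengon \cite{GM} used the torsion order of unoriented knot Floer homology to bound the number of local minima of a non-orientable surface. In case (b) their inequality is sharp, and it shows that the detour through a non-trivial slice knot cannot be avoided.

\begin{corollary}\label{cor:minima}
In case \textup{(b)} of Corollary \ref{cor:exact}, the least number of local minima on a non-orientable surface $F\subset B^4$ with $\partial F=T_w$ and $b_1(F)=\gamma_4(T_w)$ is exactly two.
\end{corollary}

\subsection{Connected sums with alternating knots}
Theorem \ref{thm:tie} also shows that an alternating summand can be added to a suitable torus knot at no cost.

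\begin{corollary}\label{cor:sums}
Let $J$ have an alternating diagram with at most $c$ crossings, where $c\geq 1$. Then
\[
\gamma_4(T_{2c+2,2c+1}\#J)=\gamma_4(T_{2c+2,2c+1})=c .
\]
Moreover, $\gamma_4(T\#J)<\vartheta(T)$ for almost every torus knot $T$ of even braid index.
\end{corollary}

\subsection*{Organisation}
Section \ref{sec:bgpinch} describes pinch sequences in terms of slopes. Section \ref{sec:techpinch} contains the two ingredients of Theorem \ref{thm:main}, namely the band construction (Proposition \ref{prop:spiral}) and the abundance of long runs (Proposition \ref{prop:density}). Section \ref{sec:bgfloer} collects the Floer-theoretic results that we quote, and Section \ref{sec:techfloer} proves Theorem \ref{thm:lower}. We deduce Theorem \ref{thm:main} and the corollaries in Section \ref{sec:apps}, and give explicit families in Section \ref{sec:examples}.

\section{Background on pinch moves}\label{sec:bgpinch}

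The material in this section is a form of the classical relation between non-orientable surfaces in $T^2\times I$ and continued fractions \cite{BW,JVC}.

\subsection{Pinch sequences}
For a primitive vector $w=(p,q)$, we regard $T_w$ as a simple closed curve in the class $w$ on the standard torus in $S^3$. The \emph{slope} of $w$ is $q/p$. Inequalities between vectors are meant entrywise.

We use a standard fact about Farey fractions. Every primitive vector $w\neq(1,1)$ with positive entries can be written uniquely as
\[
w=u+u',\qquad 0\le u\le u',\qquad|\det(u,u')|=1 .
\]
We call $u$ and $u'$ the \emph{parents} of $w$. If both entries of $w$ are at least $2$, then both parents have positive entries. In that case a pinch move turns $T_w$ into $T_v$, where $v=u'-u$ \cite[Lemma 2.1]{JVC}. Thus
\[
w=v+2u,\qquad|\det(u,v)|=1,
\]
and $u$ is the core of the move. Conversely, suppose that $u$ has positive entries, $v\geq0$, and $|\det(u,v)|=1$. Then the parents of $v+2u$ are $u$ and $u+v$, so $v+2u$ pinches to $v$ with core $u$.

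\subsection{Intervals of slopes}
For $w\in\E$, let $I(w)$ be the open interval between the slopes of its parents $u=(t,h)$ and $u'=(t',h')$. Its length is $|I(w)|=1/(tt')$. For example, $I(2,2m+1)=(m,m+1)$.

\begin{lemma}\label{lem:farey}
Let $w\in\E$ have parents $u\le u'$.
\begin{enumerate}
\item[(a)] If $w'\in\E$ has slope in $I(w)$, then $I(w')\subset I(w)$ and the pinch sequence of $w'$ passes through $w$. All the earlier terms lie in $\E$.
\item[(b)] For $c\geq1$, the vector $w+2cu$ lies in $\E$, and its pinch sequence starts with a run of length $c$ ending at $w$. Moreover, $I(w+2cu)\subset I(w)$ and
\[
|I(w+2cu)|\geq\frac{|I(w)|}{2c+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $w'=au+bu'$, with $a$ and $b$ coprime and positive. The first entries of $u$ and $u'$ are coprime and have even sum, so both are odd. As $w'$ has even first entry, $a$ and $b$ are both odd.

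If $(a,b)=(1,1)$, then $w'=w$. Otherwise, let $y\le y'$ be the parents of $(a,b)$. The linear map with columns $u,u'$ is unimodular and preserves the order. Hence it sends $y$ and $y'$ to the parents of $w'$, which shows that $I(w')\subset I(w)$. It also sends $y'-y$ to the next term of the pinch sequence. The entries of $y'-y$ are non-negative and odd, hence positive. So the next term has even first entry and slope in $I(w)$, and $a+b$ has decreased.

Applying the inclusion just proved with $(2,2m+1)$ in place of $w$ shows that every $I(w)$ lies in an interval $(m,m+1)$ with $m\geq1$. The next term is therefore in $\E$, and we conclude by induction.

(b) For $j\geq1$, the parents of $w+2ju$ are $u$ and $u'+2ju$. So $w+2ju$ has slope in $I(w)$, lies in $\E$, and pinches to $w+2(j-1)u$ with core $u$. Finally, $t\le t'$ gives
\[
|I(w+2cu)|=\frac{1}{t(t'+2ct)}\geq\frac1{(2c+1)tt'}.\qedhere
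\]
\end{proof}

By part (a), the pinch sequence of $w=(p,q)\in\E$ has the form
\begin{equation}\label{eq:sequence}
w=w_n\to w_{n-1}\to\dots\to w_1=(2,2m+1)\to w_0=(0,1),
\end{equation}
where $m=\lfloor q/p\rfloor$, $n=\vartheta(T_w)$, and $w_1,\dots,w_n\in\E$. The last move has core $(1,m)$, so it has $\eps=-1$ and $\eta=(-1)^{m+1}$.

\begin{lemma}\label{lem:shrink}
Every irrational number $\xi>1$ lies in arbitrarily short intervals $I(w)$ with $w\in\E$.
\end{lemma}

\begin{proof}
Start from the pair $(1,m)$, $(1,m+1)$, where $m=\lfloor\xi\rfloor$. Repeatedly replace one member of the pair by their sum, so that $\xi$ stays between the two slopes. Each pair consists of the parents of its sum, and the intervals shrink to $\xi$. Whenever both first entries are odd, the sum $w$ lies in $\E$ and the interval is $I(w)$.

Suppose that this happens only finitely often. Then from some point on each pair has exactly one member with even first entry. The sum has odd first entry, so that member is never replaced. Its slope must then be $\xi$, which is impossible.
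\end{proof}

\section{Two technical results for pinch moves}\label{sec:techpinch}

\subsection{Tying an alternating knot}
Fix $c\geq1$. Let $R=[\frac12,2c+\frac12]\times[-1,1]$, with coordinates $(x,z)$, and call $\{z=0\}$ the \emph{axis} of $R$. In the solid torus $N=(\R/\Z)\times R$, with first coordinate $\theta$, consider the \emph{straight arc} and the \emph{spiral}
\[
\alpha_0=\{(\tfrac12,\,x,\,0)\},\qquad\alpha_c=\{(x\bmod1,\,x,\,0)\},\qquad\tfrac12\le x\le2c+\tfrac12 .
\]
They have the same endpoints, and we orient both by increasing $x$. The spiral makes $2c$ turns, and it crosses the disc $\{0\}\times R$ at the points $x=1,\dots,2c$ of the axis.

\begin{proposition}\label{prop:spiral}
Fix an orientation of $N$, and let $J$ be an oriented knot having an alternating diagram with at most $c$ crossings. There are $c$ disjoint bands in $N$, each attached non-orientably to $\alpha_c$, such that surgery along them yields an arc isotopic rel boundary to $\alpha_0$ with a local knot $J$ tied in it.
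\end{proposition}

\begin{proof}
\emph{Step 1: the bands.} By adding kinks, choose an alternating diagram $D\subset S^2$ of $J$ with exactly $c$ crossings. One of the two smoothings of a crossing in a knot diagram gives a knot diagram again. So we can smooth all the crossings of $D$, one at a time, and obtain a single embedded circle (a Jordan trail, in the language of \cite{Kauffman}). Record the $i$-th crossing by a short arc $\beta_i$ joining the two strands of its smoothing.

Remove from $S^2$ a small disc that meets an edge of $D$ in an arc. What remains is a disc containing a long diagram of $J$. Identify it with $R$ in such a way that
\begin{itemize}
\item the smoothed curve becomes the axis;
\item the long diagram starts at the left end of the axis;
\item the endpoints of the $\beta_i$ become the points $1,\dots,2c$.
\end{itemize}
The arcs $\beta_i$ are disjoint, and each lies on one side of the axis. Thicken each $\beta_i$ to a thin rectangle. The shadow of $D$ is recovered from the axis by deleting the two short sides of each rectangle and adding its two diagonals.

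After a small isotopy, $\alpha_c$ runs in the $\theta$-direction for $|\theta|\le\delta$. Our bands are $[-\delta,\delta]\times\beta_i$. Each of them joins, without twisting, two strands that run in the same direction. It is therefore attached non-orientably.

\emph{Step 2: the result of the surgery.} The resulting tangle $\alpha'$ misses $\{0\}\times R$. Hence it lies in a ball $B=[\delta/2,1-\delta/2]\times R$, which also contains $\alpha_0$ as an unknotted arc. Regard $\theta$ as the height in $B$. Then $\alpha'$ consists of
\begin{itemize}
\item a lower copy $\{\delta\}\times\beta_i$ and an upper copy $\{1-\delta\}\times\beta_i$ of each $\beta_i$;
\item for $1\le j<2c$, an arc over the segment $[j,j+1]$ of the axis, which climbs from the lower level at $j$ to the upper level at $j+1$;
\item an arc over $[\frac12,1]$ which reaches the upper level at $1$, and an arc over $[2c,2c+\frac12]$ which leaves the lower level at $2c$.
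\end{itemize}

So at each point $j$, the segment on the left is joined to an upper copy and the segment on the right is joined to a lower copy. Slide the ends of the upper copies slightly to the left, to points $j^-$, and those of the lower copies slightly to the right, to points $j^+$. If $\beta_i$ joins $j$ to $k$, then its upper copy now joins $j^-$ to $k^-$, and its lower copy joins $j^+$ to $k^+$. Since $\beta_i$ lies on one side of the axis, these are the two diagonals of its rectangle.

Thus the projection of $\alpha'$ to $R$ is the shadow of $D$, and in particular $\alpha'$ is a single arc. Every edge between two crossings has an undercrossing at its left end and an overcrossing at its right end. Therefore the resulting diagram is alternating.

\emph{Step 3: chirality.} The shadow of a long knot carries exactly two alternating diagrams, and they differ by changing all the crossings. So $\alpha'$ is $\alpha_0$ with either $J$ or its mirror image tied in it. In the second case, replace the bands by their images under $z\mapsto-z$. This reflection of $N$ fixes $\alpha_0$ and $\alpha_c$ pointwise, and it mirrors the local knot.
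\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tie}]
Arrange that $T_u$ and $T_v$ meet transversely in one point of the torus. Let $A$ be an annular neighbourhood of $T_u$ that meets $T_v$ in a single spanning arc. The curve $T_{v+2cu}$ is obtained from $T_v$ by $2c$ Dehn twists supported in $A$.

We can therefore identify a thickening $A\times[-1,1]\subset S^3$ with $N$ so that $T_v\cap N=\alpha_0$ and $T_{v+2cu}\cap N=\alpha_c$, while the two knots agree outside $N$. Now apply Proposition \ref{prop:spiral}, with $N$ oriented as a subset of $S^3$.
\end{proof}

\subsection{Long runs are generic}

\begin{proposition}\label{prop:density}
Let $c(1),c(2),\dots$ be positive integers. For almost every $(p,q)\in\E$, the pinch sequence of $T_{p,q}$ contains a proper run of length $c(\lfloor q/p\rfloor)$.
\end{proposition}

\begin{proof}
Fix $m\geq1$ and write $c=c(m)$. Let $G_m\subset(m,m+1)$ be the union of the intervals $I(w+2cu)$, where $w$ ranges over the elements of $\E$ with slope in $(m,m+1)$ and $u$ is the smaller parent of $w$. By Lemma \ref{lem:farey}, if $w'\in\E$ has slope in $G_m$, then its pinch sequence contains a run of length $c$ from some $w+2cu$ to $w$. This run is proper because $w\neq(0,1)$.

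By Lemmas \ref{lem:farey}(b) and \ref{lem:shrink}, every irrational point of $(m,m+1)$ lies in arbitrarily short intervals of which $G_m$ fills a fraction at least $1/(2c+1)$. No such point is a density point of $(m,m+1)\setminus G_m$. By the Lebesgue density theorem, $G_m$ has full measure in $(m,m+1)$. It follows that
\[
G=\Big\{1/\xi \;\Big|\; \xi\in\bigcup_m G_m\Big\}
\]
is an open subset of $(0,1)$ of measure $1$.

By M\"obius inversion, the primitive vectors with even first entry have density $2/\pi^2$ in $\Z^2$. Hence, for $0\le a<b\le1$,
\[
\#\{(p,q)\in\E\mid q\le X,\ a<p/q<b\}=\frac{b-a}{\pi^2}X^2+o(X^2).
\]
For any $\lambda<1$, the set $G$ contains finitely many disjoint intervals of total length greater than $\lambda$. So, for large $X$, the proportion of the $(p,q)\in\E$ with $q\le X$ for which $p/q\in G$ exceeds $\lambda$.
\end{proof}

The number of all coprime pairs $1<p<q\le X$ is $3X^2/\pi^2+o(X^2)$, which gives the proportion of one third quoted in the introduction.

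\section{Background on involutive unoriented knot Floer homology}\label{sec:bgfloer}

\subsection{The invariants}
Let $\F=\Z/2\Z$. The unoriented knot Floer homology $\HFKu(K)$ of \cite{OSS} is the homology of a graded complex $\CFKu(K)$ over $\F[U]$, where $U$ has degree $-1$. Its quotient by the torsion submodule is free of rank one. The invariant $\upsilon(K)$ is the largest grading of a non-torsion class. The \emph{torsion order} $\OrdU(K)$ is the least $k\geq0$ such that $U^k$ annihilates the torsion.

The conjugation map of Hendricks and Manolescu \cite{HM} induces a grading-preserving $\F[U]$-automorphism $\iota$ of $\HFKu(K)$. In \cite{BKST}, following \cite{HL}, the invariant $\lups(K)$ is defined from the mapping cone of $1+\iota$. By the exact triangle of the cone, it is the largest grading of a non-torsion class fixed by $\iota$.

\begin{theorem}\label{thm:known}
Let $K$ be a knot in $S^3$.
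\begin{enumerate}
\item[(a)] \cite[Theorem 1.2]{OSS} We have $|\upsilon(K)-\sigma(K)/2|\le\gamma_4(K)$.
\item[(b)] \cite[Section 1.2]{BKST} We have $\upsilon(K)-\lups(K)\le\gamma_4(K)+1$.
\item[(c)] \cite[Theorem 1.1]{GM} If $K$ bounds a connected non-orientable surface $F\subset B^4$ with $k$ local minima, then $\OrdU(K)\le b_1(F)+k-1$.
\end{enumerate}
\end{theorem}

Part (c) is the theorem of \cite{GM} applied to the cobordism from $K$ to the unknot obtained by puncturing $F$ at a minimum. We will also use that $\upsilon-\sigma/2$ is additive under connected sum and vanishes on alternating knots \cite{OSS}.

\subsection{Torus knots}
The following formulas are due to Jabuka and Van Cott.

\begin{theorem}[{\cite[Theorems 1.8 and 1.13]{JVC}}]\label{thm:JVC}
For $w=(p,q)\in\E$,
\[
\upsilon(T_w)=\frac{\vartheta(T_w)}2-\frac{pq}4\qquad\text{and}\qquad\upsilon(T_w)-\frac{\sigma(T_w)}2=n_\eps(w).
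\]
\end{theorem}

In \cite{JVC} the second quantity is written as an alternating sum over the positions at which $\eps$ changes sign. That sum counts the moves with $\eps=+1$.

We also need the complex itself. Let $g=(p-1)(q-1)/2$, let $S\subset\Z_{\geq0}$ be the semigroup generated by $p$ and $q$, and set
\[
f(k)=k-g-2\,\#\big(S\cap[0,k)\big),\qquad0\le k\le2g .
\]
This function moves by steps $\pm1$ and satisfies $f(2g-k)=f(k)$. Let $0=k_0<k_1<\dots<k_{2l}=2g$ be its local extrema, including the endpoints. These are the exponents of the Alexander polynomial, and $k_{2i}$ is a local maximum.

By \cite{OS}, $\CFKu(T_w)$ is homotopy equivalent to the staircase complex on generators $y_0,\dots,y_{2l}$, in which $y_{2i}$ is a cycle of grading $f(k_{2i})$ and
\begin{equation}\label{eq:staircase}
\partial y_{2i+1}=U^{k_{2i+1}-k_{2i}}\,y_{2i}+U^{k_{2i+2}-k_{2i+1}}\,y_{2i+2}.
\end{equation}
By \cite[Section 7]{HM}, $\iota$ is induced by the reflection $y_i\mapsto y_{2l-i}$.

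\section{A technical result for $\lups$}\label{sec:techfloer}

We first express $\lups$ as a count of lattice points, and then follow this count through a pinch move. Call a point of $\Z^2$ \emph{odd} if both its coordinates are odd. For $w=(p,q)$, let $V(w)$ be the number of odd points in the open triangle
\[
\Delta_w=\{(x,y)\mid x>0,\ y>0,\ px+qy<pq\}.
\]
In particular, $V(0,1)=0$.

\begin{lemma}\label{lem:count}
For $w\in\E$ we have $\lups(T_w)=-2V(w)$.
\end{lemma}

\begin{proof}
The relation given by \eqref{eq:staircase} lies in grading $f(k_{2i+1})$. So the part of $\HFKu(T_w)$ in grading $d$ has a basis indexed by the maximal blocks of consecutive integers on which $f\geq d$. A class is non-torsion exactly when it is the sum of an odd number of basis elements.

The map $\iota$ permutes the blocks by $k\mapsto2g-k$. An invariant sum of an odd number of blocks exists if and only if some block is invariant. This happens if and only if $f(g)\geq d$. Hence
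\[
\lups(T_w)=f(g)=-2\,\#\big(S\cap[0,g)\big).
\]
Since $g<pq$, each element of $S\cap[0,g)$ equals $ap+bq$ for a unique pair $a,b\geq0$. Finally, $ap+bq<g$ is equivalent to $(2a+1,2b+1)\in\Delta_w$.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $w=(p,q)\in\E$ pinches to $v=(r,s)$ with core $(t,h)$, and let $\eps=rh-st$. Set $\mu=1$ if $h$ is even, and $\mu=0$ otherwise. Then
\[
2V(w)-2V(v)=(s+h)t+\mu\eps .
\]
\end{proposition}

\begin{proof}
As $r$ is even and $rh-st=\pm1$, both $s$ and $t$ are odd. Consider the points
\[
A=(0,p),\qquad B=(q,0),\qquad C=(s,2t),\qquad M=(s+h,t).
\]
The segment $AB$ is the hypotenuse of $\Delta_w$, and $M$ is the midpoint of $CB$. The point $M$ is odd exactly when $\mu=1$.

We first count the odd points of the positive quadrant that lie strictly below the broken line $ACB$. Those with $y>2t$ are the odd points of $\Delta_v+(0,2t)$, so there are $V(v)$ of them.

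The others lie in the open rectangle $(0,2s+2h)\times(0,2t)$, to the left of $CB$. This rectangle contains $(s+h)t$ odd points. The point reflection in $M$ permutes them and exchanges the two sides of $CB$. Since $(t,h)$ is primitive, $M$ is the only lattice point in the interior of $CB$. So $\frac12((s+h)t-\mu)$ odd points lie on the left.

The region below $ACB$ differs from $\Delta_w$ only inside the closed triangle $ABC$. This is the union of the triangles $ACM$ and $AMB$, each of area $\frac12$. Hence its only lattice points are $A$, $B$, $C$, and $M$, and the first three are not odd. We have not counted $M$ so far, and
\[
p(s+h)+qt-pq=qt-ph=-\eps ,
\]
so $M\in\Delta_w$ exactly when $\eps=+1$. Therefore
\[
V(w)=V(v)+\frac{(s+h)t-\mu}2+\mu\,\frac{1+\eps}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We keep the notation of Proposition \ref{prop:step}. From $p=r+2t$, $q=s+2h$, and $rh=st+\eps$, we get $pq-rs=4(s+h)t+2\eps$. The first formula of Theorem \ref{thm:JVC} also holds for $(0,1)$, so
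\[
\upsilon(T_w)-\upsilon(T_v)=\frac12-(s+h)t-\frac\eps2 .
\]
Adding the identity of Proposition \ref{prop:step}, we see that $\upsilon+2V$ increases from $v$ to $w$ by
\[
\frac{1+(2\mu-1)\eps}2=\frac{1+\eta}2 .
\]
Summing over the sequence \eqref{eq:sequence} gives $\upsilon(T_w)+2V(w)=n_\eta(w)$. By Lemma \ref{lem:count}, this is the first claim. The inequality then follows from Theorems \ref{thm:known}(a), \ref{thm:known}(b), and \ref{thm:JVC}.
\end{proof}

\section{Applications}\label{sec:apps}

We write $-K$ for the reversed mirror image of $K$, so that $K\#-K$ is a ribbon knot. We prove Theorem \ref{thm:main} in a form that allows an extra alternating summand.

\begin{proposition}\label{prop:save}
Let $w=(p,q)\in\E$ and $m=\lfloor q/p\rfloor$. Let $J$ have an alternating diagram with at most $c\geq0$ crossings. If the pinch sequence of $T_w$ contains a proper run of length $c+2m+1$, then $T_w\#J$ bounds a non-orientable ribbon surface with first Betti number $\vartheta(T_w)-1$.
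\end{proposition}

\begin{proof}
Use the notation of \eqref{eq:sequence}, and put $k=c+2m+1$. The run goes from $w_{i+k}$ to $w_i$ for some $i\geq1$. If $u$ is its core, then $w_{i+k}=w_i+2ku$, and $u,w_i$ is a basis of $\Z^2$.

The knot $K=T_{2,2m+1}\#J$ has an alternating diagram with at most $k$ crossings, and so does $-K$. We perform the following band moves, always away from small balls containing the local summands:
\begin{enumerate}
\item $n-i-k$ pinch moves, from $T_w\#J$ to $T_{w_{i+k}}\#J$;
\item the $k$ band moves of Theorem \ref{thm:tie}, which lead to $T_{w_i}\#J\#-K$;
\item $i-1$ pinch moves, which lead to $T_{2,2m+1}\#J\#-K=K\#-K$.
\end{enumerate}
The trace is a connected cobordism with $n-1$ saddles and no other critical points, and it is non-orientable because of step (2). Capping it with a ribbon disc for $K\#-K$ gives a ribbon surface with first Betti number $n-1$.
\end{proof}

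\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:save}, with $J$ the unknot and $c=0$. The second is Proposition \ref{prop:density}, with $c(m)=2m+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
In case (a) we have $n_\eps(w)=\vartheta(T_w)-1$, and in case (b) we have $n_\eta(w)=\vartheta(T_w)$. In both cases the lower bound of Theorem \ref{thm:lower} meets the upper bound of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minima}]
Let $x\in\HFKu(T_w)$ be a non-torsion class of grading $\upsilon(T_w)$. The map $\iota$ acts as the identity modulo torsion, so $x+\iota x$ is a torsion class. Thus $U^{\OrdU(T_w)}x$ is non-torsion and fixed by $\iota$. By Theorem \ref{thm:lower},
\[
\OrdU(T_w)\ \geq\ \upsilon(T_w)-\lups(T_w)\ =\ \vartheta(T_w).
\]
By Theorem \ref{thm:known}(c), a non-orientable surface with boundary $T_w$ and first Betti number $\vartheta(T_w)-1$ has at least two local minima.

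Conversely, $T_{2,2m+1}$ is a two-bridge knot, so $T_{2,2m+1}\#-T_{2,2m+1}$ bounds a ribbon disc with two minima. With this disc, the surface built in Proposition \ref{prop:save} has exactly two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
We have $(2c+2,2c+1)=(2,1)+2c(1,1)$, and $T_{2,1}$ is the unknot. By Theorem \ref{thm:tie}, $c$ band moves with non-orientable trace turn $T_{2c+2,2c+1}\#J$ into the ribbon knot $-J\#J$. Hence $\gamma_4(T_{2c+2,2c+1}\#J)\le c$.

On the other hand, $\upsilon-\sigma/2$ equals $c$ on $T_{2c+2,2c+1}$ by \cite[Theorem 1.10 and Example 1.12]{JVC}, and it vanishes on $J$. So Theorem \ref{thm:known}(a) gives the opposite inequality. Taking $J$ trivial gives Batson's value $\gamma_4(T_{2c+2,2c+1})=c$.

The last assertion follows from Proposition \ref{prop:save}, and from Proposition \ref{prop:density} with $c(m)=c+2m+1$.
\end{proof}

\section{Examples}\label{sec:examples}

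Let $v\in\E$ have parents $u$ and $u'$. Each of the vectors $u+jv$ and $u'+jv$, for $j\geq0$, is the core of a pinch move ending at $v$. The sign $\eps$ is constant on each of these two families and takes opposite values on them. The parity of $h$ alternates with $j$. So each of the four values of $(\eps,\eta)$ occurs for infinitely many moves ending at $v$.

Both signs are also constant along a run. Consequently, the knots of Corollary \ref{cor:exact} can be built upwards from $T_{2,2m+1}$, with $m$ odd in case (b), by making infinitely many choices at each step and inserting one long run anywhere. The simplest families start from the trefoil, where a run of length $3$ suffices.

\begin{example}
For $j\geq0$ and $k\geq3$, let
\[
w=(2,3)+2k\,(2j+1,\ 3j+2).
\]
The first $k$ pinch moves form a run with $\eps=+1$. So $\vartheta(T_w)=k+1$, and $\gamma_4(T_w)=k$ by Corollary \ref{cor:exact}(a). For $j=1$ and $k=3$, the pinch sequence is
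\[
T_{20,33}\to T_{14,23}\to T_{8,13}\to T_{2,3}\to T_{0,1},
\]
and $\gamma_4(T_{20,33})=3$.
\end{example}

\begin{example}
For even $j\geq0$ and $k\geq3$, let
\[
w=(2,3)+2k\,(2j+1,\ 3j+1).
\]
Now every move has $\eps=-1$ and $\eta=+1$, so the bound $\upsilon-\sigma/2$ vanishes. By Corollary \ref{cor:exact}(b), we again have $\vartheta(T_w)=k+1$ and $\gamma_4(T_w)=k$. For $j=2$ and $k=3$, the pinch sequence is
\[
T_{32,45}\to T_{22,31}\to T_{12,17}\to T_{2,3}\to T_{0,1},
\]
and $\gamma_4(T_{32,45})=3$.
\end{example}

For $j=0$ these two families follow from \cite{Sinha} and \cite{Longo,BKST}, respectively. For $j\geq1$ their slopes lie in $(4/3,5/3)$, and their pinch sequences contain none of the earlier counterexamples.

\begin{remark}
The two lower bounds of Theorem \ref{thm:lower} can be trivial at the same time. For $T_{2k,4k+1}$, every pinch move has core $(1,2)$ and $\eps=\eta=-1$. The pinch number is $k$, and Lobb's example gives $\gamma_4(T_{2k,4k+1})\le k-1$ for $k\geq2$. We do not know whether $\gamma_4$ is even unbounded on this family, which seems the natural place to test the first question of Remark \ref{rem:limits}.
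\end{remark}

\end{document}
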